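\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The Metric Dimension of Special Linear Groups]{Poincar\'e Inequalities and the Metric Dimension \\ of Special Linear Groups}
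\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines how many dimensions a normed space needs in order to contain $\SL_k(\F_q)$, equipped with the word metric of the elementary matrices. For large $k$ and distortion $D \leq k^{1/4}$, the answer is $q^{\Theta(k^2/D)}$, which is the worst behavior possible for a metric space of this size. The previous lower bound was $q^{\Omega(k/(D \log k))}$. The proof combines a Poincar\'e inequality for general norms, obtained by symmetrization, with a random short word that has very small bias. The same tools give the order of the Euclidean distortion of the group, and they refute a conjecture of Naor on embeddings into $\ell_p(X)$.
\end{abstract}

\maketitle

\section{Introduction}

Metric dimension reduction asks whether a finite metric space can be placed in a normed space of small dimension without changing its distances by more than a factor $D$. The norm may be chosen to suit the space. The survey~\cite{Nao18} describes the history of the problem and its uses.

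The worst case is understood. Every $n$-point space fits into dimension roughly $n^{C/D}$~\cite{JLS87,Mat96}, and Matou\v{s}ek~\cite{Mat96} showed by a counting argument that some spaces need dimension $n^{c/D}$. It is harder to decide where a specific space lies. The main tool for this purpose is Naor's average John theorem~\cite{Nao17,Nao21}, which bounds the logarithm of the dimension from below by the spectral gap of a graph times its average distance, divided by $D$. This estimate is sharp for expanders.

Naor~\cite{Nao21} also examined a natural family where the estimate falls far short of the general upper bound: the group $\SL_k(\F_q)$, with distance measured by the number of elementary operations that turn one matrix into another. The group has about $q^{k^2}$ elements, but its spectral gap is only of order $1/k$. The known results place the least dimension between
\begin{equation} \label{eqn:gap}
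q^{ck/(D \log k)} \quad\text{and}\quad q^{Ck^2/D}.
\end{equation}
We are not aware of any improvement on either side.

In this paper, we show that the upper bound in~\eqref{eqn:gap} is the truth, up to the constant in the exponent, for every prime $q$ and every $D \leq k^{1/4}$. We also settle two related questions from~\cite{Nao21}. We find the order of the bi-Lipschitz distortion of the group in Hilbert space, and we disprove a conjecture that predicts smaller dimensions when the target is an $\ell_p$ sum of copies of a normed space.

The argument discards the usual random walk on the group. Inside an abelian subgroup of block matrices, we design a random element whose word length is a small fraction of the diameter and whose nontrivial Fourier coefficients are all a negative power of the order of the group. A Poincar\'e inequality shows that one step of this walk controls the full oscillation of any map into a space of smaller dimension. Bounded generation carries the conclusion from the subgroup to the whole group.

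Our lower bound does not cover all distortions. The formula $q^{\Theta(k^2/D)}$ fails when $D$ is large enough, and we have not located the transition.

\section{Main results}

This section fixes the setting and states the results. Section~\ref{sec:related} compares them with the literature.

\subsection{Notation}

The letters $c$ and $C$ denote positive universal constants that may change from line to line. Constants with subscripts are universal and fixed. Logarithms are natural unless a base is shown. Normed spaces are real, and $\ell_p(X)$ is the space of $p$-summable sequences in $X$. For a random vector $W$, we write $\norm{W}_{L_p} := (\E \norm{W}^p)^{1/p}$. The bias of a random matrix $A \in \F_q^{m \times m}$, where $q$ is prime, is
\[
\operatorname{bias}(A) := \max_{B \neq 0} \big| \E \, e(\langle A, B \rangle) \big|,
\quad\text{where}\quad
e(x) := \exp(2\pi \mathrm{i} x/q)
\quad\text{and}\quad
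\langle A, B \rangle := \tr(A^{\tp} B).
\]

\subsection{Embeddings}

Let $(\mathcal{M}, \varrho)$ be a finite metric space, and let $f$ be a $D$-Lipschitz map from $\mathcal{M}$ into a normed space. We say that $f$ has \emph{distortion} $D$ when $\norm{f(x) - f(y)} \geq \varrho(x,y)$ for all $x, y$. It has \emph{average distortion} $D$ when the weaker condition
\[
\E \norm{f(x) - f(y)} \geq \E \, \varrho(x,y)
\]
holds for independent uniform points $x, y$. The \emph{metric dimension} $\dim_D(\mathcal{M})$ is the least dimension of a normed space that receives $\mathcal{M}$ with distortion $D$. The \emph{Euclidean distortion} $c_2(\mathcal{M})$ is the least distortion of a map into a Hilbert space.

The following upper bound applies to every metric space.

\begin{fact}[Matou\v{s}ek~\cite{Mat96}] \label{fact:matousek}
For each integer $j \geq 1$, every $n$-point metric space embeds with distortion $2j-1$ into $\ell_\infty^d$ with $d \leq C j n^{1/j} \log n$.
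\end{fact}

\subsection{The word metric}

Throughout the paper, $q$ is prime, $k \geq 3$, and $G := \SL_k(\F_q)$. The generators are the matrices $\Id \pm E_{ij}$ with $i \neq j$, where $E_{ij}$ is a matrix unit. Write $|g|$ for the word length of $g$, and equip $G$ with the metric $\varrho(g,g') := |g^{-1}g'|$. The natural scale of this metric is
\[
L := \frac{k^2 \log q}{\log k}.
\]
Indeed, at most $(2k^2)^t$ elements have length at most $t$, while $|G| \geq q^{k(k-1)}$. At least half of the elements therefore have length above $\log(|G|/2)/\log(2k^2)$, so
\begin{equation} \label{eqn:avg-dist}
\E \, \varrho(g,g') \geq c_0 L
\quad\text{for independent uniform $g, g' \in G$.}
\end{equation}
The diameter is at most $CL$; see Lemma~\ref{lem:columns}.

\begin{fact}[Kassabov~\cite{Kas05}] \label{fact:kassabov}
The simple random walk on $G$ with these generators has spectral gap at least $c/k$.
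\end{fact}

\begin{example}[Reversible circuits]
For $q = 2$, the generators are the controlled-NOT gates on $k$ wires. The distance between two invertible linear maps is the size of the smallest circuit that converts one into the other~\cite{PMH08}.
\end{example}

\subsection{The metric dimension}

Here is the main result. It needs only an average distortion hypothesis, and it allows an infinite-dimensional target assembled from copies of one normed space.

\begin{theorem}[Dimension lower bound] \label{thm:main}
There are universal constants $c > 0$ and $k_0$ with the following property. Let $k \geq k_0$, let $q$ be prime, let $1 \leq D \leq k^{1/4}$, and let $1 \leq p < \infty$. If $G$ embeds with average distortion $D$ into $\ell_p(X)$, then
\begin{equation} \label{eqn:main}
\dim X \geq 64^{-p} \, q^{ck^2/D}.
\end{equation}
In particular, for these values of $k$, $q$ and $D$,
\begin{equation} \label{eqn:main-two-sided}
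q^{ck^2/D} \leq \dim_D(G) \leq q^{Ck^2/D}.
\end{equation}
\end{theorem}

The proof of~\eqref{eqn:main} occupies Sections~\ref{sec:poincare}--\ref{sec:main-proof}. The lower bound in~\eqref{eqn:main-two-sided} is the case $p = 1$, since $X$ is a subspace of $\ell_1(X)$ and the factor $1/64$ can be absorbed into the exponent. The upper bound is Fact~\ref{fact:matousek} with $j = \lfloor (D+1)/2 \rfloor$.

\begin{remark}[Small rank]
Naor's bound in~\eqref{eqn:gap} reads $\log(2 \dim_D(G)) \geq ck \log q/(D \log k)$, and it holds for all parameters. Use it for $k \leq \max\{k_0, D^4\}$, and use Theorem~\ref{thm:main} otherwise. We find that each $D \geq 1$ has a constant $c(D) > 0$ for which $2\dim_D(G) \geq |G|^{c(D)}$ for all $k \geq 3$ and all primes $q$.
\end{remark}

\subsection{Sums of normed spaces}

Naor~\cite[Sec.~1.2.1]{Nao21} proved that an $n$-vertex expander that embeds with distortion $D$ into $\ell_p(X)$ forces $\dim X \geq n^{c/(pD)}$. He conjectured that this bound is attained. Precisely, the conjecture posits a universal constant $C$ such that, for all $p, D \geq 1$ and all $n \geq n_0(p,D)$, every $n$-point metric space embeds with distortion $D$ into $\ell_p(X)$ for some $X$ with $\dim X \leq n^{C/(pD)}$.

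\begin{corollary}[No gain from $\ell_p$ sums] \label{cor:lp}
This conjecture is false.
\end{corollary}

\begin{proof}
Fix $D$, and set $n = |G| \leq q^{k^2}$. Theorem~\ref{thm:main} requires $\dim X \geq 64^{-p} n^{c/D}$. For fixed $p > C/c$, this quantity exceeds $n^{C/(pD)}$ when $k$ is large.
\end{proof}

The mechanism behind the corollary is a general inequality in which $p$ and $\log \dim X$ are added instead of multiplied.

\begin{theorem}[Poincar\'e inequality for norms] \label{thm:poincare}
Let $(Z_t : t = 0, 1, \dots)$ be a stationary Markov chain on a finite set $\Omega$, with transition operator $T$ and stationary law $\mu$. Assume that, for some $0 < \lambda < 1$,
\begin{equation} \label{eqn:scalar-gap}
\norm{Tv}_{L_2(\mu)} \leq \lambda \norm{v}_{L_2(\mu)}
\quad\text{for all $v : \Omega \to \R$ with mean zero.}
\end{equation}
Let $X$ be a normed space of dimension $d \geq 1$, and let $1 \leq p < \infty$. If $Z, Z'$ are independent with law $\mu$, then every $f : \Omega \to \ell_p(X)$ satisfies
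\[
\norm{f(Z) - f(Z')}_{L_p}
\leq 36 \left\lceil \frac{p \log 8 + \frac{1}{2} \log d}{\log(1/\lambda)} \right\rceil
\norm{f(Z_0) - f(Z_1)}_{L_p}.
\]
\end{theorem}

\begin{example}[Expanders]
Apply Theorem~\ref{thm:poincare} to the lazy walk on a bounded-degree expander with $n$ vertices. An embedding into $\ell_p(X)$ with average distortion $D$ must satisfy $D (p + \log d) \geq c' \log n$, where $c'$ depends on the degree and the gap. Thus expanders also witness Corollary~\ref{cor:lp}. By Fact~\ref{fact:matousek} and the embedding of every $n$-point space into $\ell_p$ with distortion $C\lceil (\log n)/p \rceil$ from~\cite{Mat97}, neither term in the sum can be improved in general.
\end{example}

\subsection{The Euclidean distortion}

Naor~\cite{Nao21} showed that the best \emph{average} distortion of $G$ in Hilbert space has order $k^{3/2} \log q/\log k$. The bi-Lipschitz counterpart was left open; see Conjecture~54 of that paper and the discussion around it. Our estimates for word lengths resolve it.

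\begin{theorem}[Euclidean distortion] \label{thm:euclid}
For all $k \geq 3$ and all primes $q$,
\[
c \, \frac{k^{3/2} \log q}{\log k} \leq c_2(G) \leq C \, \frac{k^{3/2} \log q}{\log k}.
\]
\end{theorem}

Only the upper bound is new. Section~\ref{sec:euclid} contains the proof.

\begin{remark}[Large distortion]
Some restriction on $D$ is necessary in Theorem~\ref{thm:main}. Theorem~\ref{thm:euclid} and the Johnson--Lindenstrauss lemma~\cite{JL84} give $\dim_D(G) \leq Ck^2 \log q$ once $D \geq Ck^{3/2} \log q/\log k$. For fixed $q$, this is far below $q^{ck^2/D}$ at the threshold. We have not optimized the exponent $1/4$.
\end{remark}

\section{Related work} \label{sec:related}

\subsection{Spectral gaps and dimension}

Bourgain~\cite{Bou85} and Linial, London \& Rabinovich~\cite{LLR95} gave polylogarithmic lower bounds for the metric dimension. Matou\v{s}ek~\cite{Mat96} obtained the correct power, and Naor~\cite{Nao17,Nao21} derived it from a spectral gap. For a reversible chain with gap $\gamma$, Naor's version of Theorem~\ref{thm:poincare} has the constant $Cp \log(2d)/\gamma$. Our theorem, applied to the lazy chain, gives $C(p + \log d)/\gamma$. It also records the benefit of a very small $\lambda$, which is the regime we need.

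The ingredients of the proof are familiar. Combining John's theorem with a high power of the transition operator is Naor's idea~\cite{Nao18}. We center a nonlinear function of $f$ by applying an odd map to the difference $f(Z) - f(Z')$ and passing to the product chain. This device appears in Bobkov \& Ledoux~\cite[Sec.~4]{BL97} for scalars and in Huang \& Tropp~\cite{HT21} for matrices.

\subsection{Word lengths}

Riley~\cite{Ril05} bounded the diameter of $G$ by $Ck^2 \log q$. His argument uses the exponential distortion of unipotent elements, which goes back to Lubotzky, Mozes \& Raghunathan~\cite{LMR00}. For fixed $q$, a factor $\log k$ can be saved~\cite{AHM07,PMH08} by means of Lupanov's tabulation method~\cite{Lup56}. The order $L$ for all primes is recorded in~\cite{Nao21}. Section~\ref{sec:words} uses these same two techniques. We include proofs because we need the estimates for individual blocks.

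\subsection{Small bias at low cost}

Small-bias distributions were introduced by Naor \& Naor~\cite{NN93}. The usual resource is the length of the random seed. Here the resource is the circuit size of the sampled matrix, viewed as a linear map.

Our construction places independent local random maps between an error-correcting code and its transpose. This architecture comes from work on linear-size hashing~\cite{IKOS08,DI14}. The inner code is a subspace design~\cite{GX13,GK16}, and we use it to detect low-rank matrices in the spirit of Forbes \& Shpilka~\cite{FS12}. The Fourier coefficients of a random low-rank matrix are classical~\cite{Del78}. The new point is that these pieces together achieve a bias whose logarithm is proportional to the word length times $\log k$, uniformly in $q$.

\section{The Poincar\'e inequality} \label{sec:poincare}

This section proves Theorem~\ref{thm:poincare}. Summing $p$th powers over the coordinates of $\ell_p(X)$, we may assume that $f$ takes values in $X$. We may also assume that
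\begin{equation} \label{eqn:small-lambda}
\lambda \leq 8^{-p} d^{-1/2},
\end{equation}
so that the ceiling in the theorem equals one. For the general case, let $\tau$ denote the ceiling. The operator $T^\tau$ satisfies~\eqref{eqn:scalar-gap} with the parameter $\lambda^\tau \leq 8^{-p} d^{-1/2}$, and stationarity gives $\norm{f(Z_0) - f(Z_\tau)}_{L_p} \leq \tau \norm{f(Z_0) - f(Z_1)}_{L_p}$.

\subsection{Two copies of the chain}

Let $\mathbf{Z}_t = (Z_t, Z_t')$ consist of two independent copies of the chain. Its transition operator is $\mathbf{T} = T \otimes T$. Split each factor of $L_2(\mu \otimes \mu)$ into constants and functions with mean zero. The four resulting subspaces are orthogonal and invariant, so $\mathbf{T}$ satisfies~\eqref{eqn:scalar-gap} with the same $\lambda$. Define
\[
g(z,z') := f(z) - f(z'), \qquad
R_i := \norm{g(\mathbf{Z}_i)}, \qquad
\Delta := \norm{f(Z_0) - f(Z_1)}_{L_p}.
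\]
Then
\begin{equation} \label{eqn:g-step}
\norm{g(\mathbf{Z}_0) - g(\mathbf{Z}_1)}_{L_p} \leq 2\Delta.
\end{equation}
We must show that $\norm{R_0}_{L_p} \leq 36\Delta$. Set $\theta := 2^{-p-1}$, and choose a quantile $t \geq 0$ with
\[
\Prob\{R_0 > t\} \leq \theta \leq \Prob\{R_0 \geq t\}.
\]

\subsection{The quantile}

We claim that $t \leq 32\Delta$. Assume that $t > 0$, and let $\varphi(x) := x \min\{1, t/\norm{x}\}$ be the radial retraction onto the ball of radius $t$. This map is odd and $2$-Lipschitz. Since $g$ changes sign when its arguments are exchanged, the function $w := \varphi \circ g$ has mean zero.

John's theorem~\cite{Joh48} provides a Euclidean norm $\norm{\cdot}_2$ on $X$ with $\norm{x}_2 \leq \norm{x} \leq \sqrt{d} \, \norm{x}_2$. Apply the scalar inequality for $\mathbf{T}$ to each coordinate of $w$ in an orthonormal basis. This yields
\[
\E \norm{\mathbf{T}w} \leq \sqrt{d} \, \big( \E \norm{\mathbf{T}w}_2^2 \big)^{1/2}
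\leq \sqrt{d} \, \lambda t \leq 8^{-p} t.
\]
We also have $\norm{\mathbf{T}w} \leq t$ pointwise, so $\norm{\mathbf{T}w}_{L_p} \leq t/8$. Jensen's inequality and~\eqref{eqn:g-step} give $\norm{w - \mathbf{T}w}_{L_p} \leq 4\Delta$. Finally, $\norm{w} = t$ with probability at least $\theta$. Altogether,
\[
t/4 \leq \theta^{1/p} t \leq \norm{w}_{L_p} \leq 4\Delta + t/8,
\]
which proves the claim.

\subsection{The tail}

Put $V_i := (R_i - t)_+$. For $s > 0$, the event $\{V_0 > s\}$ has the form $\{\mathbf{Z}_0 \in S\}$, and its probability $\sigma$ is at most $\theta$. Therefore,
\[
\Prob\{V_0 > s, \, V_1 > s\} = \langle 1_S, \mathbf{T} 1_S \rangle
\leq \sigma^2 + \lambda \sigma \leq 2^{-p} \, \Prob\{V_0 > s\}.
\]
Integrate against $p s^{p-1} \, \mathrm{d}s$ to obtain $\norm{\min\{V_0, V_1\}}_{L_p} \leq \frac{1}{2} \norm{V_0}_{L_p}$. On the other hand, $V_0 \leq \min\{V_0, V_1\} + |V_0 - V_1|$, and~\eqref{eqn:g-step} bounds the $L_p$ norm of the last term by $2\Delta$. Hence $\norm{V_0}_{L_p} \leq 4\Delta$. Since $R_0 \leq t + V_0$, we conclude that $\norm{R_0}_{L_p} \leq 36\Delta$. \qed

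\section{Word lengths} \label{sec:words}

This section develops a calculus for the lengths of block matrices.

\subsection{The cost of a matrix}

Let $I, J$ be disjoint lists of distinct indices in $\{1, \dots, k\}$. For a matrix $A \in \F_q^{|I| \times |J|}$, let $u_{IJ}(A) \in G$ be the identity plus a copy of $A$ in rows $I$ and columns $J$. Conjugation by a permutation matrix preserves the set of generators, so the \emph{cost}
\[
\kappa(A) := |u_{IJ}(A)|
\]
does not depend on the choice of $I$ and $J$. Transposition also preserves the generators, so $\kappa(A^{\tp}) = \kappa(A)$.

The map $A \mapsto u_{IJ}(A)$ is a homomorphism from the additive group. Thus $\kappa$ is subadditive, and the cost of a partitioned matrix is at most the total cost of its blocks. For pairwise disjoint $I, K, J$, we have the commutator identity
\[
u_{IJ}(AA') = u_{IK}(A) \, u_{KJ}(A') \, u_{IK}(-A) \, u_{KJ}(-A').
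\]
Consequently, when all dimensions of $A$ and $A'$ are at most $k/3$,
\begin{equation} \label{eqn:cost-product}
\kappa(AA') \leq 2\kappa(A) + 2\kappa(A').
\end{equation}

\begin{lemma}[Dense blocks] \label{lem:dense}
Let $1 \leq n \leq k/3$. Every matrix $A$ with at most $n$ rows and at most $n$ columns satisfies $\kappa(A) \leq Cn^2 \log q/\log(2n)$.
\end{lemma}

\begin{proof}
Pad $A$ with zeros so that it is $n \times n$. Suppose first that its entries lie in $\{0,1,2\}$. We show that $\kappa(A) \leq Cn^2/\log(2n)$. For $n < 9$, the trivial bound $2n^2$ suffices. Otherwise, set $t := \lfloor \log_9 n \rfloor$, so that $t3^t \leq n$. A strip of at most $t$ columns of $A$ factors as $SW$, where $W$ lists the at most $3^t$ possible rows and $S$ is a zero--one matrix with a single one in each row. By~\eqref{eqn:cost-product}, the strip costs at most $2(n + 2t3^t) \leq 6n$. There are $\lceil n/t \rceil$ strips.

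For the general case, introduce the integer matrix $\phi := \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ and the numbers $\ell_j := \tr \phi^j$. Since $\det \phi = 1$, we have $\phi^j + \phi^{-j} = \ell_j \Id$. Moreover, $\ell_1 = 3$ and $2\ell_j \leq \ell_{j+1} \leq 3\ell_j$ for $j \geq 1$. Greedy expansion of the entries gives
\[
A = A_0 + \sum_{j=1}^{j_0} \ell_j A_j,
\]
where $j_0 \leq \log_2 q$ and each $A_j$ has entries in $\{0,1,2\}$.

Choose disjoint lists $I, I', J$ of size $n$. The element $\Phi := u_{II'}(\Id) \, u_{I'I}(\Id)$ has length at most $2n$. It acts as $\phi \otimes \Id$ on the coordinates $I \cup I'$ and fixes the others. Conjugation by $\Phi$ therefore multiplies the block in rows $I \cup I'$ and columns $J$ on the left by $\phi \otimes \Id$. It follows that
\[
u_{IJ}(A) = \prod_{j=-j_0}^{j_0} \Phi^j \, u_{IJ}(A_{|j|}) \, \Phi^{-j}.
\]
After adjacent powers cancel, this word contains $4j_0$ factors $\Phi^{\pm 1}$ and $2j_0 + 1$ factors covered by the first case.
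\end{proof}

We use the lemma in two ways. A single entry costs at most $C \log q$. By tiling, an $a \times b$ matrix with $a, b \geq n$ and $a + b \leq k$ satisfies
\begin{equation} \label{eqn:tiling}
\kappa(A) \leq C ab \log q/\log(2n)
\quad\text{for $1 \leq n \leq k/3$.}
\end{equation}

\subsection{Factorizations}

We need three standard pieces of linear algebra. The Bruhat decomposition writes each element of $\SL_s(\F_q)$ as $T_1 w T_2$, where $T_1, T_2$ are upper unitriangular and $w$ is monomial with determinant one.

Next, cut the indices into consecutive intervals. By block elimination, an upper unitriangular matrix is a product of its block-diagonal part and one factor $u_{IJ}(\cdot)$ for each pair of intervals $I < J$.

Last, for an invertible matrix $x$ and lists $I, J$ of the same size, we have Whitehead's identities on the coordinates $I \cup J$:
\begin{equation} \label{eqn:whitehead}
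\omega(x) := u_{IJ}(x) \, u_{JI}(-x^{-1}) \, u_{IJ}(x)
= \begin{pmatrix} 0 & x \\ -x^{-1} & 0 \end{pmatrix},
\qquad
\omega(x) \, \omega(-\Id) = \begin{pmatrix} x & 0 \\ 0 & x^{-1} \end{pmatrix}.
\end{equation}
Taking $x$ to be a scalar, we see that a monomial matrix of determinant one on $s$ coordinates is a product of at most $3s$ factors $\omega(x)$. Its length is therefore at most $Cs \log q$.

\begin{lemma}[Few columns] \label{lem:columns}
If $g \in G$ differs from the identity in $s \geq 1$ columns, then $|g| \leq Csk \log q/\log(2s)$.
\end{lemma}

\begin{proof}
Let $S$ index these columns. Then $g = u_{S^c S}(A) \diag(g_0, \Id)$ for some matrix $A$ and some $g_0 \in \SL_s(\F_q)$. Set $n := \max\{1, \lfloor \sqrt{s}/3 \rfloor\}$, so that $n \leq k/3$ and $\log(2n) \geq c\log(2s)$. The matrix $A$ is covered by at most $4ks/n^2$ tiles of side $n$, and Lemma~\ref{lem:dense} shows that $\kappa(A)$ obeys the stated bound.

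Apply the Bruhat decomposition to $g_0$. The monomial factor has length at most $Cs \log q$. Split each triangular factor using intervals of length at most $n$. There are at most $4s^2/n^2$ off-diagonal factors, with total length at most $Cs^2 \log q/\log(2s)$. The block-diagonal part is a product of at most $sn$ single-entry factors, and $sn \leq Cs^2/\log(2s)$.
\end{proof}

The next lemma shows that large blocks control every subadditive function on the group.

\begin{lemma}[From blocks to the group] \label{lem:generation}
Let $k \geq 4$ and $k/800 \leq m \leq k/2$. Let $\psi : G \to [0,\infty)$ satisfy $\psi(gg') \leq \psi(g) + \psi(g')$ and $\psi(g) \leq D|g|$ for all $g, g'$. Suppose that $\psi(u_{IJ}(A)) \leq \beta$ whenever $|I| = |J| = m$. Then
\[
\psi(g) \leq C(\beta + Dk \log q) \quad\text{for all $g \in G$.}
\]
\end{lemma}

\begin{proof}
A block of any shape splits into a bounded number of tiles with sides at most $m$, and each tile can be padded to size $m \times m$. Hence $\psi(u_{IJ}(A)) \leq C\beta$ for all disjoint $I, J$. By~\eqref{eqn:whitehead}, the same bound holds for $\diag(x, x^{-1}, \Id)$, in any position, for every invertible $x$ of size at most $k/2$.

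Cut an upper unitriangular matrix into three intervals of length at most $k/2$. The off-diagonal factors contribute at most $C\beta$. Each diagonal block is unipotent, so it equals $x \Lambda x^{-1}$ for a Jordan matrix $\Lambda$ with unit diagonal. Placing $x^{-1}$ on a disjoint set of coordinates, we have
\[
\diag(x \Lambda x^{-1}, \Id, \Id) = \diag(x, x^{-1}, \Id) \, \diag(\Lambda, \Id, \Id) \, \diag(x^{-1}, x, \Id).
\]
The middle factor is a product of at most $k$ generators. Thus $\psi \leq C(\beta + Dk)$ on upper unitriangular matrices. Monomial matrices satisfy $\psi \leq CDk \log q$, and the Bruhat decomposition finishes the proof.
\end{proof}

\section{A cheap random matrix with small bias} \label{sec:bias}

The following construction is the core of the paper.

\begin{proposition}[Small bias at low cost] \label{prop:bias}
There are universal constants $c_1, C_1, k_1 > 0$ with the following property. Let $k \geq k_1$, and let $1 \leq h \leq k^{3/10}$ be an integer. There are an integer $m$ with $k/800 \leq m \leq k/2$ and a random matrix $A \in \F_q^{m \times m}$ for which
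\[
\kappa(A) \leq C_1 L/h \quad\text{always}
\qquad\text{and}\qquad
\operatorname{bias}(A) \leq q^{-c_1 k^2/h}.
\]
\end{proposition}

A random low-rank block is cheap, and it has a small Fourier coefficient at each test matrix of nearly full rank. A few dense blocks make the coefficients at low-rank test matrices vanish. The role of the two codes below is to turn every nonzero test matrix into many blocks of one kind or the other.

\subsection{The inner code}

\begin{lemma}[Rank spreading] \label{lem:design}
Let $b \geq 96$, $n \geq 2$ and $1 \leq a \leq nb/48$ be integers. There are matrices $Y_1, \dots, Y_n \in \F_q^{b \times a}$ such that every nonzero $B \in \F_q^{a \times a}$ satisfies the following.
\begin{enumerate}
\item If $\rank B \leq b$, then $Y_s B Y_s^{\tp} \neq 0$ for some $s$.
\item If $\rank B > b$, then $\sum_{s,t} \rank(Y_s B Y_t^{\tp}) \geq n^2 b/9$.
\end{enumerate}
\end{lemma}

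\begin{proof}
Draw the $Y_s$ independently and uniformly. Fix a subspace $W \subset \F_q^a$ of dimension $w$, where $1 \leq w \leq b$. Call the index $s$ \emph{bad} for $W$ if $\dim Y_s W \leq w/2$.

The images of a basis of $W$ are independent uniform vectors in $\F_q^b$. If $s$ is bad, then at least $w/2$ of these vectors fall in the span of their predecessors, and that span has dimension at most $b/2$. So $s$ is bad with probability at most $2^w q^{-bw/4} \leq q^{-bw/8}$. There are at most $q^{aw} \leq q^{nbw/48}$ subspaces of dimension $w$. The probability that one of them has $n/3$ or more bad indices is at most
\[
q^{nbw/48} \cdot 2^n q^{-nbw/24} = 2^n q^{-nbw/48} \leq 2^{-nw}.
\]
These probabilities sum to less than one. Fix an outcome where every subspace of dimension between $1$ and $b$ has fewer than $n/3$ bad indices.

For (1), write $B = B_1 B_2^{\tp}$, where $B_1$ and $B_2$ have $w = \rank B$ independent columns. Some index $s$ is bad for neither column space. Then $Y_s B_1$ and $Y_s B_2$ both have rank above $w/2$, and Sylvester's rank inequality shows that $(Y_s B_1)(Y_s B_2)^{\tp} \neq 0$.

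For (2), use a $b$-dimensional subspace of the column space of $B$. More than $2n/3$ indices $s$ satisfy $b/2 < \rank(Y_s B) \leq b$. For each of them, use the row space of $Y_s B$ to find more than $2n/3$ indices $t$ with $\rank(Y_s B Y_t^{\tp}) > b/4$.
\end{proof}

\subsection{The outer code}

The inner code is dense, so we can afford to apply it only to short vectors. A code of Gilbert--Varshamov type distributes a test matrix among many short pieces.

\begin{lemma}[Support spreading] \label{lem:code}
Let $N = 4n_0$ for an integer $n_0 \geq 1$. There is a matrix $H \in \F_q^{N \times n_0}$ such that $H B H^{\tp}$ has at least $N^2/64$ nonzero entries for every nonzero $B \in \F_q^{n_0 \times n_0}$.
\end{lemma}

\begin{proof}
Draw $H$ uniformly. For a fixed $x \neq 0$, the probability that $Hx$ has at most $N/8$ nonzero entries is at most
\[
\binom{N}{\lfloor N/8 \rfloor} q^{-7N/8} \leq (8\mathrm{e})^{N/8} q^{-7N/8} \leq q^{-N/4} = q^{-n_0}.
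\]
There are fewer than $q^{n_0}$ choices of $x$, so some $H$ avoids all these events. For this $H$, the matrix $HB$ has more than $N/8$ nonzero rows. Each of them produces more than $N/8$ nonzero entries of $HBH^{\tp}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bias}}

\subsubsection{Parameters}

Set
\[
r := \lceil k^{1/20} \rceil, \qquad b := hr, \qquad n := 48h, \qquad a := hb = nb/48,
\]
and then
\[
n_0 := \lfloor k/(600a) \rfloor, \qquad N := 4n_0, \qquad m := n_0 a, \qquad M := Nnb = 192m.
\]
Observe that $a \leq 2k^{13/20}$ and $ah \leq 2k^{19/20}$. When $k_1$ is large enough, we therefore have
\begin{equation} \label{eqn:params}
k/4 \leq M \leq k/3, \qquad ah \leq k, \qquad r \geq \max\{96, \log k\}.
\end{equation}
In particular, $k/800 \leq m \leq k/2$.

\subsubsection{The random matrix}

Stack the matrices of Lemma~\ref{lem:design} to form $Y \in \F_q^{nb \times a}$, and take $H$ from Lemma~\ref{lem:code}. Define the deterministic matrices
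\[
P_1 := H \otimes \Id_a \in \F_q^{Na \times m}, \qquad
P_2 := \Id_N \otimes Y \in \F_q^{M \times Na}, \qquad
P := P_2 P_1.
\]
Divide an $M \times M$ matrix into $b \times b$ blocks. The block rows and block columns are indexed by pairs $(i,s)$ with $1 \leq i \leq N$ and $1 \leq s \leq n$. Let $\widetilde{A}$ be the random matrix with blocks
\[
\widetilde{A}_{(i,s),(j,t)} := U_{ijst} V_{ijst} + 1_{\{s = t\}} W_{ijs}.
\]
Here $U_{ijst} \in \F_q^{b \times r}$, $V_{ijst} \in \F_q^{r \times b}$ and $W_{ijs} \in \F_q^{b \times b}$ are all independent and uniform. Finally, put
\[
A := P^{\tp} \widetilde{A} P.
\]

\subsubsection{Cost}

Write $\eta := \log q/\log k$, so that $L = k^2 \eta$. By~\eqref{eqn:tiling} with tiles of side $r$, a matrix whose sides lie between $r$ and $k/3$ costs at most $C\eta$ per entry. Using~\eqref{eqn:cost-product} for the products $U_{ijst} V_{ijst}$, we obtain
\[
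\kappa(\widetilde{A}) \leq C\eta \big[ (Nn)^2 br + N^2 n b^2 \big]
= C\eta M^2 \Big( \frac{1}{h} + \frac{1}{n} \Big) \leq CL/h.
\]
The matrix $P_2$ consists of $N$ diagonal copies of $Y$. By~\eqref{eqn:params},
\[
\kappa(P_2) \leq C\eta \cdot N \cdot nb \cdot a = C\eta Ma \leq CL/h.
\]
The matrix $P_1$ has at most $Nn_0 a = 4m^2/a$ nonzero entries. Since $a \geq hr \geq h \log k$,
\[
\kappa(P_1) \leq Ck^2 (\log q)/a \leq CL/h.
\]
Every dimension in the product $A = P_1^{\tp} P_2^{\tp} \widetilde{A} P_2 P_1$ is at most $M \leq k/3$. Four applications of~\eqref{eqn:cost-product} give $\kappa(A) \leq C_1 L/h$.

\subsubsection{Bias}

Fix a nonzero test matrix $B \in \F_q^{m \times m}$. View $P_1 B P_1^{\tp}$ as an $N \times N$ array of $a \times a$ blocks $B_{ij}$.

At least $N^2/64$ of these blocks are nonzero. To see this, view $B$ as an $n_0 \times n_0$ array of $a \times a$ blocks. Choose a position within the blocks where some block has a nonzero entry, and collect the entries at this position into a nonzero matrix $B_0$. The entries of the $B_{ij}$ at the same position form the matrix $H B_0 H^{\tp}$, to which Lemma~\ref{lem:code} applies.

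We have $\langle A, B \rangle = \langle \widetilde{A}, PBP^{\tp} \rangle$, and the block of $PBP^{\tp}$ in position $((i,s),(j,t))$ is $Y_s B_{ij} Y_t^{\tp}$. For a fixed $Q \in \F_q^{b \times b}$ and independent uniform $U, V, W$ of the shapes above,
\[
\E \, e(\langle UV, Q \rangle) = \Prob\{U^{\tp} Q = 0\} = q^{-r \rank Q}
\qquad\text{and}\qquad
\E \, e(\langle W, Q \rangle) = 1_{\{Q = 0\}}.
\]
By independence,
\[
\E \, e(\langle A, B \rangle)
= \prod_{i,j} \bigg[ \prod_{s} 1_{\{Y_s B_{ij} Y_s^{\tp} = 0\}} \prod_{s,t} q^{-r \rank(Y_s B_{ij} Y_t^{\tp})} \bigg].
\]
Each bracket lies in $[0,1]$. When $B_{ij} \neq 0$, Lemma~\ref{lem:design} shows that the bracket is either zero or at most $q^{-rn^2b/9}$. Hence $\operatorname{bias}(A) \leq q^{-\xi}$, where
\[
\xi = \frac{N^2}{64} \cdot \frac{rn^2b}{9} = \frac{M^2}{576 \, h} \geq \frac{c_1 k^2}{h}.
\]
This completes the proof. \qed

\section{The dimension lower bound} \label{sec:main-proof}

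We now assemble the proof of Theorem~\ref{thm:main}. Let $f : G \to \ell_p(X)$ have average distortion $D \leq k^{1/4}$, and write $d := \dim X$. Set $h := \lceil C_0 D \rceil$, where the universal constant $C_0 \geq 1$ is chosen below. When $k_0$ is large enough in terms of $C_0$, we have $h \leq k^{3/10}$, and Proposition~\ref{prop:bias} supplies an integer $m$ and a random matrix $A$. Suppose, for a contradiction, that
\begin{equation} \label{eqn:contra}
d \leq 64^{-p} \, q^{2c_1 k^2/h}.
\end{equation}

\subsection{A displacement function}

With $x$ uniform in $G$, define
\[
\psi(g) := \norm{f(xg) - f(x)}_{L_p}.
\]
This function is subadditive because the law of $x$ is invariant under translation. It satisfies $\psi(g) \leq D|g|$ because $f$ is $D$-Lipschitz. The average distortion hypothesis and~\eqref{eqn:avg-dist} give
\begin{equation} \label{eqn:psi-lower}
\max_{g \in G} \psi(g) \geq c_0 L.
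\end{equation}

\subsection{Displacement on a block}

Fix disjoint lists $I, J$ of size $m$, and abbreviate $u := u_{IJ}$. Consider the random walk on the additive group $\F_q^{m \times m}$ whose steps are independent copies of $A$. The uniform law is stationary, and the characters diagonalize the transition operator. Thus~\eqref{eqn:scalar-gap} holds with $\lambda = q^{-c_1 k^2/h}$. By~\eqref{eqn:contra}, we have $\lambda \leq 8^{-p} d^{-1/2}$.

For a fixed $x \in G$, apply Theorem~\ref{thm:poincare} to the map $Z \mapsto f(x \, u(Z))$. One step of the walk changes its value by at most $D\kappa(A) \leq C_1 DL/h \leq C_1 L/C_0$. For independent uniform matrices $Z, Z'$, it follows that
\[
\E \norm{f(x \, u(Z)) - f(x \, u(Z'))}^p \leq (36 \, C_1 L/C_0)^p.
\]
Average over $x$, and substitute $x \mapsto x \, u(-Z')$. Since $Z - Z'$ is uniform, the left-hand side becomes $\E \, \psi(u(Z))^p$. Any fixed matrix $Z_*$ is the sum of the two uniform matrices $Z_* - Z$ and $Z$. Subadditivity and Jensen's inequality now yield
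\[
\psi(u(Z_*)) \leq 2 \, \E \, \psi(u(Z)) \leq 72 \, C_1 L/C_0.
\]

\subsection{Conclusion}

The last bound holds for all $I$, $J$ and $Z_*$, so Lemma~\ref{lem:generation} applies. For a universal constant $C_2$ that does not depend on $C_0$,
\[
\max_{g \in G} \psi(g) \leq C_2 \Big( \frac{L}{C_0} + Dk \log q \Big)
\leq C_2 L \Big( \frac{1}{C_0} + \frac{\log k}{k^{3/4}} \Big).
\]
Choose $C_0 := \max\{1, 3C_2/c_0\}$, and then take $k_0$ large. The right-hand side falls below $c_0 L$, contrary to~\eqref{eqn:psi-lower}. Therefore~\eqref{eqn:contra} is false. Since $h \leq 2C_0 D$, we have proved~\eqref{eqn:main} with $c = c_1/C_0$. \qed

\section{The Euclidean distortion} \label{sec:euclid}

It remains to prove Theorem~\ref{thm:euclid}. The lower bound is the spectral argument from~\cite{Nao21}. Let $f$ be a map into a Hilbert space with distortion $D$. Apply Fact~\ref{fact:kassabov} to each coordinate of $f$. For independent uniform $g, g' \in G$ and a uniform generator $\gamma$,
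\[
(c_0 L)^2 \leq \E \norm{f(g) - f(g')}^2 \leq Ck \, \E \norm{f(g) - f(g\gamma)}^2 \leq CkD^2.
\]
Hence $D \geq cL/\sqrt{k}$, as required.

For the upper bound, we record the columns of a matrix as abstract symbols. Let $e_1, \dots, e_k$ be the standard basis of $\F_q^k$. Take orthonormal vectors $\delta_{j,v}$ indexed by $1 \leq j \leq k$ and $v \in \F_q^k$, and define
\[
f(g) := \frac{1}{\sqrt{2}} \sum_{j=1}^k \delta_{j, \, ge_j}.
\]
Then $\norm{f(g) - f(g')} = \sqrt{s}$, where $s$ is the number of columns in which $g^{-1}g'$ differs from the identity. A generator differs from the identity in one column, so $f$ is $1$-Lipschitz. For $g \neq g'$, Lemma~\ref{lem:columns} gives
\[
\frac{\varrho(g,g')}{\norm{f(g) - f(g')}}
\leq C \, \frac{\sqrt{s} \, k \log q}{\log(2s)}
\leq C \, \frac{k^{3/2} \log q}{\log k}.
\]
A multiple of $f$ therefore has the stated distortion. \qed

\end{document}
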